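\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{crl}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Flat}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\csy}[1]{\|#1\|_{\mathrm{csy}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Small quotients of a random fundamental group]
{Small quotients of the fundamental group of a random $2$-complex}
\author{Claude}
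\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babson asked at which density the fundamental group of a random $2$-complex
loses its finite quotients. Kozlov and Meshulam excluded quotients of order
at most $n^a$ at $p=(6+7a)\log n/n$. We show that, from the moment the last
isolated edge is covered, the group has no nontrivial quotient of order at most
$n^{c(np)^3}$, and no nontrivial linear or projective representation of degree
at most $c(np)^{3/2}$ over any field. Here $c>0$ is an absolute constant. In
particular, $2\log n/n$ is the sharp threshold for the disappearance of all
quotients of order up to $\exp(c\log^4n)$. We also prove that for
$p\ge(1+\delta)\log n/n$ the isolated edges account for all small quotients.
The question for quotients of unrestricted order remains open.
\end{abstract}

\maketitle

\section{Introduction}

The first homology of a random $2$-complex vanishes long before its fundamental
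group does. Between the two thresholds the fundamental group is nontrivial but
perfect, and one would like to know which groups it can map onto. In this paper
we show that such groups must be large, both in order and in linear dimension,
as soon as the obvious obstruction is gone. We begin with the model and the
earlier results.

\subsection{Random $2$-complexes}
Let $V=[n]$. By a \emph{complex} we mean a simplicial complex on $V$ of
dimension at most $2$ that contains all $\binom n2$ edges. A $3$-element subset
of $V$ is a \emph{triple}, and the triples belonging to a complex $X$ are its
\emph{triangles}; they form the set $X(2)$. An edge is \emph{isolated} in $X$ if
no triangle of $X$ contains it. In the Linial--Meshulam model $Y(n,p)$, the
triples become triangles independently, each with probability $p$.

We couple these models as usual. Give the triples independent uniform labels in
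$[0,1]$, and let $Y_p$ be the complex whose triangles are the triples of label
at most $p$. Let
\[
\tau=\min\{p: Y_p \text{ has no isolated edge}\}.
\]
If $\omega(n)\to\infty$, then $|n\tau-2\log n|\le\omega(n)$ asymptotically
almost surely (a.a.s.), see \cite{LM}. For $p<\tau$ the group $\pi_1(Y_p)$ has
$\Z$ as a free factor. The threshold for the vanishing of $H_1$ with fixed
finite coefficients was found in \cite{LM,MW}, and the integral case was settled
by {\L}uczak and Peled.

\begin{theorem}[\cite{LP}]\label{t:lp}
A.a.s.\ $H_1(Y_\tau;\Z)=0$.
\end{theorem}

The fundamental group survives much longer.

\begin{theorem}[\cite{BHK}]\label{t:bhk}
If $p\ge\big((3\log n+\omega(n))/n\big)^{1/2}$ with $\omega(n)\to\infty$, then
$Y\in Y(n,p)$ is a.a.s.\ simply connected. If $p\le n^{-1/2-\eps}$ for a fixed
$\eps>0$, then $\pi_1(Y)$ is a.a.s.\ nontrivial and hyperbolic.
\end{theorem}

Luria and Peled \cite{LuP} later lowered the first bound to $O(n^{-1/2})$.

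\subsection{Small quotients}
Babson asked for the threshold beyond which $\pi_1(Y)$ has no nontrivial finite
quotient, see \cite[Section 6]{KM}. The strongest earlier result that we know of
on quotients of growing order is the following theorem of Kozlov and Meshulam,
which goes back to \cite{Me}.

\begin{theorem}[{\cite[Theorem 6.3]{KM}}]\label{t:km}
Fix $a>0$ and let $p=(6+7a)\log n/n$. For $Y\in Y(n,p)$, a.a.s.\ $\pi_1(Y)$ has
no nontrivial quotient of order at most $n^a$.
\end{theorem}

It is also remarked in \cite{KM} that $p=(2\log n+\omega(n))/n$ suffices to
exclude a single fixed finite group. We shall measure the size of a quotient in
two ways.

\begin{df}
Let $t\ge1$. A group $G$ is {\bf $t$-small} if $|G|\le n^t$, or if $G$ embeds in
$\PGL_d(\FF)$ for some field $\FF$ and some $d$ with $d^2\le t$.
\end{df}

Our main result is the following.

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ such that a.a.s.\ the following holds for
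all $p\in[\tau,1]$ simultaneously. The group $\pi_1(Y_p)$ has no nontrivial
$c(np)^3$-small quotient. That is:
\begin{enumerate}
\item[(i)] $\pi_1(Y_p)$ has no proper normal subgroup of index at most
$n^{c(np)^3}$;
\item[(ii)] for every field $\FF$ and every $d$ with $d^2\le c(np)^3$, every
homomorphism $\pi_1(Y_p)\to\PGL_d(\FF)$ is trivial.
\end{enumerate}
\end{theorem}

Since $\GL_d(\FF)$ embeds in $\PGL_{d+1}(\FF)$, part (ii) covers linear
representations as well. A proper subgroup of index $m$ gives a nontrivial
quotient of order at most $m^m$. At the threshold we therefore obtain

\begin{crl}\label{c:thr}
There is an absolute constant $c'>0$ such that a.a.s.\ $\pi_1(Y_\tau)$ has
\begin{itemize}
\item no nontrivial quotient of order at most $\exp(c'\log^4n)$,
\item no proper subgroup of index at most $c'\log^4n/\log\log n$,
\item no nontrivial linear representation of degree at most $c'\log^{3/2}n$,
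over any field.
\end{itemize}
The same holds a.a.s.\ in $Y(n,p)$ for $p=(2\log n+\omega(n))/n$, while all
three properties fail a.a.s.\ for $p=(2\log n-\omega(n))/n$.
\end{crl}

\noindent{\bf Remark.}
The range $p\ge\tau$ in Theorem \ref{t:main} is the largest possible. The case of
linear representations of degree $1$ is Theorem \ref{t:lp}. The argument behind
Theorem \ref{t:km} reaches groups $G$ with $\log|G|=O(np)$, whereas we reach
$\log|G|=c(np)^3\log n$. For example, at $p=n^{-1+\alpha}$ we exclude all
quotients of order up to $\exp(cn^{3\alpha}\log n)$. We do not know whether this
bound can be removed altogether, so Babson's question is not settled here; see
Section \ref{s:conc}.
\smallskip

Let $Y^\circ$ be obtained from $Y$ by deleting its isolated edges. If $Y^\circ$
is connected, then $\pi_1(Y)$ is the free product of $\pi_1(Y^\circ)$ with a
free group that has one generator for each isolated edge. Hoffman, Kahle and
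Paquette \cite{HKP} proved that for $p\ge(1+\delta)\log n/n$, the group
$\pi_1(Y)$ is a.a.s.\ the free product of such a free group with a group having
property (T). In the same range we prove

\begin{theorem}\label{t:pure}
For every $\delta>0$ there is a $c>0$ with the following property. If
$p\ge(1+\delta)\log n/n$ and $Y\in Y(n,p)$, then a.a.s.\ $Y^\circ$ is connected
and $\pi_1(Y^\circ)$ has no nontrivial $c(np)^3$-small quotient.
\end{theorem}

We work with non-abelian cocycles, as in \cite{KM,Me}. We first show that a
cocycle is nearly trivial, and then remove what is left by a separate argument.
This division follows the treatment of integral homology in \cite{LP,NP}.
The paper is organized as follows. Section \ref{s:tools} collects some general
tools, including
\begin{itemize}
\item A bound on the number of vanishing patterns of a list of words in small
groups (Lemma \ref{l:words}).
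\end{itemize}
Section \ref{s:small} deals with arbitrary coefficient groups, and contains
\begin{itemize}
\item A description of all cocycles of support at most $\eps n^2$
(Proposition \ref{p:small}).
\end{itemize}
Section \ref{s:large} is the source of the bound $n^{c(np)^3}$. It contains
\begin{itemize}
\item A reduction of almost all triangle relations to short words in
$O(p^{-2})$ letters (Lemma \ref{l:frame}).
\item A proof that every cocycle with values in a small simple group or in a
small projective linear group is nearly trivial (Proposition \ref{p:large}).
\end{itemize}
Theorems \ref{t:main} and \ref{t:pure} are deduced in Section \ref{s:proofs},
and Section \ref{s:conc} lists some questions.

\section{General Tools}\label{s:tools}

Throughout, $n$ is assumed to be sufficiently large in terms of the fixed
parameters. We use the standard estimates
\begin{equation}\label{e:bin}
\Pr[Z\le\mu/2]\le e^{-\mu/8},\qquad \Pr[Z\ge m]\le(e\mu/m)^m
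\end{equation}
for a binomial random variable $Z$ of mean $\mu$ and an integer $m\geq1$.

\subsection{Non-abelian cocycles}
Let $G$ be a group. A \emph{$G$-cochain} is a map $\phi:V\times V\to G$ with
$\phi(y,x)=\phi(x,y)^{-1}$ and $\phi(x,x)=1$. Its support $\supp\phi$ is the set
of edges $xy$ with $\phi(x,y)\ne1$. For a walk $W=(x_0,\dots,x_\ell)$ put
$\phi(W)=\phi(x_0,x_1)\cdots\phi(x_{\ell-1},x_\ell)$.

A triple $xyz$ is \emph{flat} for $\phi$ if $\phi(x,y)\phi(y,z)\phi(z,x)=1$.
This does not depend on the order of the vertices. Let $\Fl(\phi)$ be the set of
flat triples. The \emph{cocycles} of a complex $X$ form the set
\[
Z^1(X;G)=\{\phi: X(2)\subset\Fl(\phi)\}.
\]
For $\psi:V\to G$, the cochain
$(\psi.\phi)(x,y)=\psi(x)\phi(x,y)\psi(y)^{-1}$ is said to be \emph{equivalent}
to $\phi$. It has the same flat triples. The \emph{cosystolic norm} of $\phi$ is
$\csy\phi=\min_\psi|\supp(\psi.\phi)|$.

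Evaluation on closed walks identifies the equivalence classes in $Z^1(X;G)$ with
the conjugacy classes of homomorphisms $\pi_1(X)\to G$. The class of the
constant cochain $1$ corresponds to the trivial homomorphism
\cite[Proposition 6.5]{KM}. We shall also need the expansion of the simplex.

\begin{prop}[{\cite[Proposition 6.7]{KM}}]\label{p:exp}
If $\phi$ has $b$ non-flat triples, then $\csy\phi\le3b/n$.
\end{prop}

\begin{proof}
Some vertex $v$ lies in at most $3b/n$ non-flat triples. Take
$\psi(x)=\phi(v,x)$. The support of $\psi.\phi$ consists of the edges $xy$ for
which $vxy$ is a non-flat triple.
\end{proof}

\subsection{Zero patterns over all fields}
Let $f_1,\dots,f_m\in\Z[x_1,\dots,x_k]$. A \emph{pattern} of this list is a set
of the form $\{j:f_j(a)\ne0\}$, where $\FF$ is any field and $a\in\FF^k$. Let
$\|f\|_1$ be the sum of the absolute values of the coefficients of $f$. The next
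lemma is a form of Nelson's extension \cite{Ne} to all fields of a theorem of
R\'onyai, Babai and Ganapathy \cite{RBG}. We include the short proof.

\begin{lm}\label{l:zero}
If $\deg f_j\le\Delta$ and $\|f_j\|_1\le A$ for all $j$, where $A\ge1$, then
there are at most $(m\Delta+1)^k(1+m\log_2A)$ patterns.
\end{lm}

\begin{proof}
List the patterns as $S_1,\dots,S_P$ with $|S_1|\ge\dots\ge|S_P|$, and let
$a_i\in\FF_i^k$ realize $S_i$. Put $g_i=\prod_{j\in S_i}f_j$. Through its
coefficients, $g_i$ is a vector in $\Z^B$, where $B=(m\Delta+1)^k$, and its
Euclidean length is at most $A^m$. Let $\Lambda_i$ be the lattice generated by
$g_1,\dots,g_i$.

If $l<i$ then $S_l\not\subset S_i$, so $g_l(a_i)=0$. As $g_i(a_i)\ne0$, it
follows that $g_i\notin\Lambda_{i-1}$. Consider the covolume of $\Lambda_i$ in
its real span. It equals $1$ for $\Lambda_0=\{0\}$, and it is always at least
$1$, since its square is a positive integer. At most $B$ of the steps from
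$\Lambda_{i-1}$ to $\Lambda_i$ raise the rank, and each of these multiplies the
covolume by at most $A^m$. Every other step divides the covolume by
$[\Lambda_i:\Lambda_{i-1}]\ge2$. Hence there are at most $Bm\log_2A$ other
steps.
\end{proof}

\subsection{Words in small groups}
Let $\cG_t$ be the class consisting of all finite simple groups of order at most
$n^t$, and of all groups $\PGL_d(\FF)$ with $\FF$ a field and $d^2\le t$. A
group with a nontrivial $t$-small quotient has a nontrivial homomorphism to a
member of $\cG_t$.

\begin{lm}\label{l:words}
Let $1\le t\le n^2$ and $r\ge1$. Let $w_1,\dots,w_m$, $m\le n^3$, be words of
length at most $n$ in a free group of rank $r$. As $\rho$ ranges over all
homomorphisms from this free group to members of $\cG_t$, the set
$\{i:\rho(w_i)=1\}$ takes at most $n^{20rt}$ values.
\end{lm}

\begin{proof}
Up to isomorphism there are at most two finite simple groups of each order
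\cite{KLST}. (This is our only use of the classification in the proofs.) The
simple groups thus contribute at most $2n^t\cdot n^{rt}\le n^{3rt}$ sets.

Now fix $d$ with $d^2\le t$, so that $d\le n$. Replace each generator by a
$d\times d$ matrix of indeterminates, and its inverse by the adjugate of that
matrix. This uses $k=rd^2\le rt$ indeterminates. The word $w_i$ becomes a matrix
$M_i$ of integer polynomials, each of degree at most $nd\le n^2$ and of norm at
most $(d\cdot d!)^n$.

Given a homomorphism $\rho$ to $\PGL_d(\FF)$, substitute lifts to $\GL_d(\FF)$
of the images of the generators. Then $\rho(w_i)=1$ if and only if $M_i$ becomes
a scalar matrix. This is the vanishing of the off-diagonal entries of $M_i$ and
of the differences between its first diagonal entry and the others. In all we
have at most $n^5$ polynomials, of degree at most $n^2$ and norm at most
$2^{n^3}$. By Lemma \ref{l:zero}, they have at most
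\[
(n^7+1)^k(1+n^8)\le n^{17rt}
\]
patterns. Summing over the at most $n$ values of $d$ completes the proof.
\end{proof}

\section{Cocycles of Small Support}\label{s:small}

In this section no assumption is made on the coefficient group. We combine the
counting of connected supports from \cite{LM,MW} with a minimality argument in
the links, of the kind used for cosystolic expansion in \cite{KKL,KaM,DD}.

\begin{prop}\label{p:small}
For every $\delta>0$ there is an $\eps>0$ such that, for
$p\ge(1+\delta)\log n/n$, a.a.s.\ $Y\in Y(n,p)$ has the following properties.
The complex $Y^\circ$ is connected. For every group $G$, every
$\phi\in Z^1(Y;G)$ with $\csy\phi\le\eps n^2$ is equivalent to a cocycle
supported on the isolated edges of $Y$.
\end{prop}

We may assume that $\delta\le1$. Put $\beta=\delta/20$ and $\eps=\beta^2/4$, and
note that
\begin{equation}\label{e:beta}
e^{-(1-3\beta)np}\le n^{-1-\delta/2}.
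\end{equation}
We identify a graph with its set of edges. A graph $E$ on $U\subset V$ is
\emph{closed in $U$} if no triangle of $Y$ inside $U$ has exactly one edge in
$E$. The support of a cocycle of $Y$ is closed in $V$.

\begin{claim}\label{c:typ}
A.a.s.\ the following hold.
\begin{enumerate}
\item[(a)] If $v\in V$ and $A,A'\subset V\setminus\{v\}$ are disjoint sets of
size at least $\beta n/2$, then $vaa'\in Y$ for at least $n$ pairs
$(a,a')\in A\times A'$.
\item[(b)] If $|U|\ge(1-\beta)n$, then every graph of maximum degree at most
$\beta n$ that is closed in $U$ has fewer than $n$ edges.
\item[(c)] If $E$ is a connected graph of maximum degree at most $\beta n$ that
is closed in $V$, then no triangle of $Y$ has two or more edges in $E$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The number of such pairs is binomial, with mean at least
$\beta^2n\log n/4$. By \eqref{e:bin} it is less than $n$ with probability at
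most $\exp(-\beta^2n\log n/32)$. There are at most $n3^n$ choices of $(v,A,A')$.

(b) Let $E$ be a graph on $U$ with $k$ edges and maximum degree at most
$\beta n$. If $xy\in E$ and $z\in U$ is adjacent in $E$ to neither $x$ nor $y$,
then $xyz$ is a triple with exactly one edge in $E$. Therefore
\begin{equation}\label{e:closed}
\Pr[E\text{ is closed in }U]\le\exp\big(-pk(|U|-2\beta n)\big).
\end{equation}
For $k\ge n$, the number of pairs $(U,E)$ is at most
$2^n(en^2/2k)^k\le(en)^k$. By \eqref{e:beta}, statement (b) fails with
probability at most $\sum_{k\ge n}(en^{-\delta/2})^k=o(1)$.

(c) In a graph of maximum degree at most $D$, a given vertex lies in at most
$(eD)^{k-1}$ connected sets of $k$ vertices. Applying this to the line graph of
$K_n$, we see that there are at most $n^2(2en)^{k-1}$ connected graphs $E$ on
subsets of $V$ with $k$ edges. For each of them, at most $k^2$ triples have two
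or more edges in $E$. The presence of such a triple in $Y$ is independent of the
event that $E$ is closed. Using \eqref{e:closed}, the inequality
$np\le e^{\beta np}$, and \eqref{e:beta}, we bound the probability that (c)
fails by
\[
\sum_{k\ge2}n^2(2en)^{k-1}k^2p\,e^{-(1-2\beta)npk}
\le\sum_{k\ge2}k^2\big(2en^{-\delta/2}\big)^k=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:small}]
Assume that (a)--(c) hold. By (a), every vertex lies in fewer than $\beta n$
isolated edges. The graph of $Y^\circ$ thus has minimum degree greater than
$n/2$, and is connected.

Let $\phi\in Z^1(Y;G)$ satisfy $\csy\phi\le\eps n^2$. Passing to an equivalent
cocycle, we may assume that $E=\supp\phi$ has exactly $\csy\phi$ edges. Let $B$
be the set of vertices of degree greater than $\beta n$ in $E$. Then
$|B|\le2\eps n/\beta=\beta n/2$.

Suppose that $v\in B$. Partition $V\setminus\{v\}$ into the classes
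$V_g=\{x\neq v:\phi(v,x)=g\}$, $g\in G$. Let $\psi$ be equal to $g^{-1}$ at $v$
and to $1$ elsewhere. Then $|\supp(\psi.\phi)|=|E|+|V_1|-|V_g|$. By minimality,
\[
|V_g|\le|V_1|<n-1-\beta n\qquad\text{for all }g\in G.
\]
Consequently $V\setminus\{v\}$ splits into two unions of classes, each of size
at least $\beta n$. Indeed, if some class has size at least $\beta n$, take it
as one part. Otherwise, add classes one at a time until their union first has
size at least $\beta n$.

Remove $B$ from the two parts, and call the resulting sets $A$ and $A'$. By (a),
there are at least $n$ pairs $(a,a')\in A\times A'$ with $vaa'\in Y$. Each of
them satisfies
\[
\phi(a,a')=\phi(v,a)^{-1}\phi(v,a')\ne1.
\]
The graph induced by $E$ on $U=V\setminus B$ therefore has at least $n$ edges.
It is closed in $U$ and has maximum degree at most $\beta n$, which contradicts
(b). Hence $B=\emptyset$.

Any two edges of a triangle meet, so each connected component of $E$ is closed
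in $V$. A triangle of $Y$ containing an edge of such a component would contain
two of its edges, contrary to (c). Thus all edges of $E$ are isolated.
\end{proof}

\section{Cocycles with Values in Small Groups}\label{s:large}

Our aim in this section is the following

\begin{prop}\label{p:large}
For every $\eps>0$ there are $c>0$ and $n_0$ with the following property. Let
$n\ge n_0$, let $\log n/n\le p\le n^{-1/3}$, and put $t=c(np)^3$. With
probability at least $1-3e^{-n}$, the complex $Y\in Y(n,p)$ satisfies
\[
\csy\phi\le\eps n^2\qquad\text{for all }G\in\cG_t\text{ and all }
\phi\in Z^1(Y;G).
\]
\end{prop}

We expose the triangles in two rounds. After the first round, the flatness of
almost every triple depends only on the values of $\phi$ on $O(p^{-2})$ edges.
This leaves $n^{O(t/p^2)}$ possibilities. If many edges lie in few flat triples,
then a possibility survives the second round with probability
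$n^{-\Omega(n^3p)}$. Comparing the two exponents gives the value of $t$. If most
edges lie in many flat triples, the survival probability is only
$e^{-\Omega(n^3p)}$, but then the number of possibilities turns out to be much
smaller.

We fix the parameters
\[
\eta=\min\Big\{\frac{\eps}{6},\frac1{100}\Big\},\qquad K=\frac{12}{\eta},\qquad
c=\frac{1}{10^6K^2},\qquad q=\frac p2,\qquad s=\Big\lceil\frac Kq\Big\rceil.
\]
Then $n^{1/3}\le s\le 2K/q=O(n/\log n)$. In particular $12s\le n$. We also have
$1\le t\le n^2$. All asymptotic estimates in this section are uniform in $p$.

\subsection{Frames}

\begin{df}
A {\bf frame} is a graph $F$ on an $s$-element set $S\subset V$ such that at
most $s^2/10$ pairs in $S$ are not edges of $F$.
\end{df}

The next lemma propagates the values of a cocycle across triangles, starting
from a frame. Propagation of this kind, starting from a star, was used in
\cite{KPS} to prove simple connectivity.

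\begin{lm}\label{l:frame}
With probability at least $1-e^{-n}$, the complex $X\in Y(n,q)$ has the
following property. For every frame $F$ there is a set $\cT_F$ containing all
but at most $\eta n^3$ triples, and there are closed walks $W_\sigma$ in $F$ of
length at most $6s$, one for each $\sigma\in\cT_F$, such that
\begin{equation}\label{e:frame}
\sigma\in\Fl(\phi)\iff\phi(W_\sigma)=1
\end{equation}
for every group $G$, every $\phi\in Z^1(X;G)$ and every $\sigma\in\cT_F$.
\end{lm}

\begin{proof}
Fix a frame $F$ on $S$. For $x\notin S$, let $F_x$ be the graph on $S$ formed by
the edges $ab\in F$ with $xab\in X$. Call $x$ \emph{good} if $F_x$ has a
component $C_x$ with more than $2s/3$ vertices.

If $x$ is not good, then $S$ splits into two sets of size at least $s/3$ with no
edge of $F_x$ between them. Any such split is crossed by at least
$2s^2/9-s^2/10\ge s^2/10$ edges of $F$. Hence $x$ fails to be good with
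probability at most $2^se^{-qs^2/10}\le e^{-s}$. These events are independent
for distinct $x$. So the probability that at least $\eta n/4$ vertices outside
$S$ are not good is at most $2^ne^{-\eta ns/4}$.

Condition on the triangles of $X$ with exactly two vertices in $S$. Define a
graph $H$ on the good vertices by joining $x$ and $y$ if $xya\in X$ for some
$a\in C_x\cap C_y$. Since $|C_x\cap C_y|\ge s/3$, a pair of good vertices is
missing from $H$ with probability at most $e^{-K/3}$, independently of the other
pairs. The probability that at least $\eta n^2/2$ such pairs are missing is at
most $2^{n^2}e^{-K\eta n^2/6}\le e^{-n^2}$.

There are at most $2^{n+s^2}$ frames. Since $s\to\infty$ and $s=o(n)$,
\[
2^{n+s^2}\big(2^ne^{-\eta ns/4}+e^{-n^2}\big)\le e^{-n}.
\]
Thus, with probability at least $1-e^{-n}$, for every frame the graph $H$ misses
at most $sn+\eta n^2/4+\eta n^2/2\le\eta n^2$ edges of $K_n$. Let $\cT_F$ be the
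set of triples whose three edges are in $H$. It misses at most $\eta n^3$
triples.

For each good $x$ choose a root $a_x\in C_x$. For $xy\in H$ choose
$a\in C_x\cap C_y$ with $xya\in X$. Let $P$ be a path from $a_x$ to $a$ in
$F_x$, let $P'$ be a path from $a$ to $a_y$ in $F_y$, and put $W_{xy}=PP'$. If
$\phi\in Z^1(X;G)$, then $\phi(x,b)\phi(b,b')=\phi(x,b')$ for every edge $bb'$
of $F_x$. Therefore $\phi(x,a)=\phi(x,a_x)\phi(P)$, and likewise
$\phi(a,y)=\phi(P')\phi(a_y,y)$. As $xya$ is flat,
\[
\phi(x,y)=\phi(x,a_x)\,\phi(W_{xy})\,\phi(y,a_y)^{-1}.
\]
For $\sigma=xyz\in\cT_F$ put $W_\sigma=W_{xy}W_{yz}W_{zx}$. Then
$\phi(x,y)\phi(y,z)\phi(z,x)$ is conjugate to $\phi(W_\sigma)$, which gives
\eqref{e:frame}.
\end{proof}

\subsection{Proof of Proposition \ref{p:large}}
Let $X,X'\in Y(n,q)$ be independent. Since $2q-q^2\le p$, we may assume that
$X\cup X'\subset Y$. It then suffices to treat the cocycles of $X\cup X'$. Fix
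an $X$ with the property of Lemma \ref{l:frame}, together with the sets $\cT_F$
and the walks $W_\sigma$. From now on probabilities refer to $X'$ alone.

Call an edge \emph{light} for $\phi$ if it lies in fewer than $n^{3/4}$ flat
triples.

\begin{claim}\label{c:light}
With probability at least $1-e^{-n}$, every $\phi\in Z^1(X\cup X';G)$ with
$G\in\cG_t$ has at most $n^2/10$ light edges.
\end{claim}

\begin{proof}
Let $F$ be the complete graph on $[s]$, let $\cT=\cT_F$, and put
\[
\cP=\{\cT\cap\Fl(\phi):\ G\in\cG_t,\ \phi\in Z^1(X;G)\}.
\]
This family does not depend on $X'$. The walks $W_\sigma$ are words of length at
most $n$ in the $\binom s2$ edges of $F$. By \eqref{e:frame} and Lemma
\ref{l:words}, $|\cP|\le n^{20ts^2}$. Our choice of $c$ gives
\[
20ts^2\le20\cdot8cn^3q^3\cdot\frac{4K^2}{q^2}\le\frac{qn^3}{1000}.
\]

For $T\in\cP$, let $T^-$ consist of those triples in $T$ that contain an edge
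lying in fewer than $n^{3/4}$ members of $T$. Then $|T^-|\le n^{11/4}$. Put
$m=\lceil qn^3/100\rceil$. By \eqref{e:bin},
\[
\Pr\big[|X'(2)\cap T^-|\ge m\big]\le\big(100e\,n^{-1/4}\big)^m\le n^{-m/5}
\le n^{-qn^3/500}.
\]
Hence, except with probability $n^{-qn^3/1000}$,
\begin{equation}\label{e:few}
|X'(2)\cap T^-|<m\qquad\text{for all }T\in\cP.
\end{equation}

Next let $L$ be any set of at least $n^2/10$ edges. The set $\cT(L)$ of triples
in $\cT$ that contain an edge of $L$ has size at least
$|L|(n-2)/3-\eta n^3\ge n^3/50$. By \eqref{e:bin}, except with probability
$2^{n^2}e^{-qn^3/400}$,
\begin{equation}\label{e:many}
|X'(2)\cap\cT(L)|\ge m\qquad\text{for all such }L.
\end{equation}
Since $qn^3\ge n^2\log n/2$, the two exceptional probabilities add up to less
than $e^{-n}$.

Assume \eqref{e:few} and \eqref{e:many}. Let $\phi\in Z^1(X\cup X';G)$ with
$G\in\cG_t$, let $L$ be its set of light edges, and let
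$T=\cT\cap\Fl(\phi)\in\cP$. All triangles of $X'$ are flat, so
$X'(2)\cap\cT(L)\subset T^-$. It follows that $|L|<n^2/10$.
\end{proof}

\begin{claim}\label{c:heavy}
With probability at least $1-e^{-n}$, every $\phi\in Z^1(X\cup X';G)$ with
$G\in\cG_t$ and with at most $n^2/10$ light edges has at most $2\eta n^3$
non-flat triples.
\end{claim}

\begin{proof}
Put $u=\lceil2n^{1/4}\log n\rceil$. A \emph{labelled frame} is a frame $F$ on a
set $S$, together with a map $\lambda$ from the edges of $F$ to $[u]$. There are
at most $2^n(u+1)^{s^2}\le2^nn^{s^2}$ labelled frames. Say that a $G$-cochain
$\phi$ \emph{fits} $(F,\lambda)$ if there are elements $g_{i,a}\in G$, for
$i\in[u]$ and $a\in S$, such that
\begin{equation}\label{e:fit}
\phi(a,b)=g_{i,a}^{-1}\,g_{i,b}\qquad\text{whenever }ab\in F\text{ and }
\lambda(ab)=i.
\end{equation}

We first show that a cochain $\phi$ with at most $n^2/10$ light edges fits some
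labelled frame. By averaging, some $s$-element set $S$ spans at most $s^2/10$
light edges. The other edges in $S$ form a frame $F$. Choose
$z_1,\dots,z_u\in V$ independently and uniformly. For $ab\in F$, the probability
that no $abz_i$ is a flat triple is at most $(1-n^{-1/4})^u\le n^{-2}$. So for
some choice of the $z_i$, every $ab\in F$ has an index $i=\lambda(ab)$ for which
$abz_i$ is a flat triple. Then \eqref{e:fit} holds with $g_{i,a}=\phi(z_i,a)$.

Let $\cQ$ be the family of all sets $\cT_F\setminus\Fl(\phi)$, where
$(F,\lambda)$ is a labelled frame and $\phi\in Z^1(X;G)$, $G\in\cG_t$, fits
$(F,\lambda)$. Again, $\cQ$ does not depend on $X'$. For fixed $(F,\lambda)$,
substituting \eqref{e:fit} turns each $W_\sigma$ into a word of length at most
$12s\le n$ in the $us$ letters $g_{i,a}$. By \eqref{e:frame} and Lemma
\ref{l:words},
\[
\log|\cQ|\le n+s^2\log n+20tus\log n.
\]
The right-hand side is $o(qn^3)$. Indeed, $n=o(qn^3)$, and
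\[
\frac{s^2\log n}{qn^3}=O\Big(\frac{\log n}{(nq)^3}\Big)=o(1),\qquad
\frac{tus\log n}{qn^3}=O\big(qn^{1/4}\log^2n\big)=o(1),
\]
where the last step uses $q\le n^{-1/3}$.

A fixed set of more than $\eta n^3$ triples is disjoint from $X'(2)$ with
probability at most $e^{-\eta qn^3}$. Hence, with probability at least
$1-e^{-n}$, every member of $\cQ$ that is disjoint from $X'(2)$ has at most
$\eta n^3$ elements. Assume this, let $\phi$ be as in the claim, and let
$(F,\lambda)$ be a labelled frame that it fits. The set
$\cT_F\setminus\Fl(\phi)$ belongs to $\cQ$ and is disjoint from $X'(2)$, so it
has at most $\eta n^3$ elements. At most $\eta n^3$ further triples lie outside
$\cT_F$.
\end{proof}

By Lemma \ref{l:frame} and Claims \ref{c:light} and \ref{c:heavy}, with
probability at least $1-3e^{-n}$ every $\phi\in Z^1(Y;G)$ with $G\in\cG_t$ has
at most $2\eta n^3$ non-flat triples. Proposition \ref{p:exp} then gives
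$\csy\phi\le6\eta n^2\le\eps n^2$. \qed

\section{Proofs of the Main Theorems}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}
Let $\eps$ be given by Proposition \ref{p:small} for $\delta=3/4$. Let $c_1$ be
the constant of Proposition \ref{p:large} for this $\eps$, and put $c=c_1/8$.
For $j\ge0$ let
\[
p_j=2^j\cdot\frac{7\log n}{4n}.
\]
A.a.s.\ all of the following hold.
\begin{enumerate}
\item[(1)] $\tau>p_0$, and $Y_p$ is simply connected for all $p\ge n^{-1/3}$.
The latter follows from Theorem \ref{t:bhk}, since adding triangles preserves
simple connectivity.
\item[(2)] $Y_{p_0}$ satisfies the conclusion of Proposition \ref{p:small}.
\item[(3)] The isolated edges of $Y_{p_0}$ form a matching. Indeed, the expected
number of pairs of isolated edges with a common vertex is at most
$n^3(1-p_0)^{2n-5}=O(n^{-1/2})$.
\item[(4)] For each of the $O(\log n)$ indices $j$ with $p_j\le n^{-1/3}$, the
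complex $Y_{p_j}$ satisfies the conclusion of Proposition \ref{p:large} with
$t=t_j:=c_1(np_j)^3$.
\end{enumerate}
Assume (1)--(4) and let $p\ge\tau$. By (1) we may suppose that
$p_0<p<n^{-1/3}$. Choose $j$ with $p_j\le p<2p_j$, so that $c(np)^3\le t_j$. It
suffices to show that every $\phi\in Z^1(Y_p;G)$ with $G\in\cG_{t_j}$ is
equivalent to $1$.

Such a $\phi$ is a cocycle of $Y_{p_j}$, so $\csy\phi\le\eps n^2$ by (4). It is
also a cocycle of $Y_{p_0}$. By (2) and (3), it is equivalent to a cochain
$\phi'$ whose support is a matching. Note that $\phi'$ is still a cocycle of
$Y_p$. As $p\ge\tau$, an edge of $\supp\phi'$ would lie in a triangle of $Y_p$.
That triangle would have exactly one edge in $\supp\phi'$, and so could not be
flat. Hence $\phi'=1$. \qed

\subsection{Proof of Theorem \ref{t:pure}}
If $p>n^{-1/3}$, then a.a.s.\ $Y^\circ=Y$ is simply connected. Assume that
$p\le n^{-1/3}$. Take $\eps=\eps(\delta)$ from Proposition \ref{p:small} and
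$c=c(\eps)$ from Proposition \ref{p:large}. A.a.s.\ $Y$ satisfies the
conclusions of both, and in particular $Y^\circ$ is connected.

Let $\rho:\pi_1(Y^\circ)\to G$ be a homomorphism with $G\in\cG_t$,
$t=c(np)^3$. Since $\pi_1(Y^\circ)$ is a free factor of $\pi_1(Y)$, we can
extend $\rho$ to $\pi_1(Y)$. By the two propositions, the corresponding cocycle
is equivalent to one supported on isolated edges. The latter takes the value $1$
on every closed walk in $Y^\circ$. Thus $\rho$ is trivial. \qed

\section{Concluding Remarks}\label{s:conc}

We have shown that quotients of order up to $\exp(c\log^4n)$, and
representations of degree up to $c\log^{3/2}n$ over all fields, disappear
together with the last isolated edge. Several questions remain.

\begin{itemize}
\item Is it true that a.a.s.\ $\pi_1(Y_\tau)$ has no nontrivial finite quotient
at all? By Theorem \ref{t:bhk}, a positive answer would make $\pi_1(Y_p)$ a
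hyperbolic group that is not residually finite, for all $p=n^{-1+\alpha}$ with
$0<\alpha<1/2$. Hyperbolic groups that are not residually finite were
constructed only recently \cite{OAI}, see also \cite{ST}. Those constructions
rely on configurations of lines over a finite field, and we do not see how to
carry them over to a random complex. A conditional approach through stability is
given in \cite{CP}.

\item By Theorem \ref{t:main} and the classification of finite simple groups,
a.a.s.\ every finite simple quotient of $\pi_1(Y_p)$, $p\ge\tau$, is either an
alternating group of degree $\Omega\big((np)^3\log n/\log(np)\big)$, or a
classical group of dimension $\Omega\big((np)^{3/2}\big)$. Can either exponent
be increased? The complex $Y_p$ has entropy $O(n^3p\log n)$, and the proof of
Claim \ref{c:light} already uses a constant fraction of it. An improvement along
the present lines would therefore seem to need a description of a cocycle by far
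fewer than $p^{-2}$ group elements.

\item Kozma and Lubotzky \cite{KL} used algebraic geometry to exclude
representations of fixed degree, over all fields, for random groups in Gromov's
density model. Their theorem is the closest precedent for Theorem
\ref{t:main}(ii) that we know of. It would be interesting to see how large a
degree can be excluded in that model by the method of Section \ref{s:large}.
\end{itemize}

\end{document}
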